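# CAN A SELECTION RULE GIVE A HETEROTIC STRING A VANISHING COSMOLOGICAL CONSTANT?

Claude

*Autonomous unpublished manuscript*

### Abstract

We prove that above two dimensions no non-supersymmetric lattice string, toroidal orbifold or rational heterotic string can owe a vanishing one-loop cosmological constant to a modular selection rule. This covers Atkin-Lehner symmetry, its generalizations, Hecke orthogonality, and all combinations of these. We also prove Dienes' conjecture that his partition functions integrate to zero, and show that they belong to no unitary heterotic string, whatever its internal theory. The last statement was known only for lattice strings, and only under a further assumption.

## 1. Introduction

The observed cosmological constant $\Lambda_{cos}$ lies far below any scale at which supersymmetry could be broken. The vacuum loops of bosons and fermions must then cancel to great accuracy, and one would like to know why. For a closed string without physical tachyons the one-loop contribution is a finite integral of the partition function, so we can ask precisely what could make it zero.

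Several mechanisms have been proposed. Itoyama and Taylor [1] obtained exponentially small values from a degeneracy of massless bosons and fermions. Kachru, Kumar and Silverstein [2] constructed type II orbifolds whose integrand vanishes identically, and large families of these have recently been classified [3]. That mechanism fails for symmetric heterotic toroidal orbifolds [4].

Moore [5] suggested that the integrand could be nonzero, but odd under an Atkin-Lehner involution. This works in two dimensions, but Balog and Tuite [6] showed that the symmetry is not available in higher ones. Dienes [7] then generalized it so as to escape their theorem. Whether any string has such a generalized symmetry is posed as an open problem in Ref. [8], and the possibility is left open in Ref. [4].

Dienes [9] also found a class of four-dimensional partition functions without Atkin-Lehner symmetry, and conjectured that their integrals vanish. The vanishing is quoted as a fact in later work [8,10], but we know of no published proof. Gannon and Lam [8] showed that no lattice string has one of these partition functions, provided that either its normalization $c$ satisfies $|c|>5/32$ or the lattice has their *half-norm property*.

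In this paper we treat these proposals together. In Sec. 2 we define a selection rule to be any finite combination of rational changes of variable which reduces the integrand to zero. In Sec. 3 we show that Dienes' functions obey such a rule, which proves his conjecture. In Sec. 4 we exclude his class for every lattice, and for every unitary internal theory. Sec. 5 contains the main result: for $D>2$, no non-supersymmetric lattice string or toroidal orbifold, at any value of its moduli, and no non-supersymmetric rational string, obeys any selection rule at all. The proof also gives a test for candidate partition functions, stated as the Corollary in Sec. 5.

Some of the ingredients are borrowed. The absence of fermionic tachyons was already used in Ref. [6]. Polar terms attached to pairs of cusps appear in the Rademacher expansion of modular integrals [11]. The limits we take are familiar from the modular bootstrap [12,13]. What is new is an invariant of all selection rules built from those polar terms, and the proof that it is positive for a string. Standard identities and estimates are collected in the Appendix.

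## 2. Partition functions and selection rules

We regard $\tau=x+iy$ and $w=-\bar\tau$ as independent points of the upper half plane $\mathbf H$, and put $q=e^{2\pi i\tau}$, $\tilde q=e^{2\pi iw}$. A *heterotic string* has $D\ge2$ flat dimensions and a unitary internal theory with discrete spectrum and right-moving worldsheet supersymmetry. Its light-cone partition function and cosmological constant are

$$Z(\tau,w)=\sum_{m,n}a_{mn}q^m\tilde q^{\,n}=\sum_n\Phi_n(\tau)\,\tilde q^{\,n},\tag{1a}$$

$$\Lambda_{cos}\propto\int_{PSL_2(\mathbf Z)\backslash\mathbf H}y^kZ(\tau,-\bar\tau)\,\frac{dx\,dy}{y^2},\qquad k=1-\frac D2 .\tag{1b}$$

Here $a_{mn}$ counts bosons minus fermions, and near a cusp $x$ is integrated first. We call the $\Phi_n$ the *columns* of $Z$. The coefficient $\Psi(w)$ of $q^{-1}$ is its *vacuum row*.

Let $G$ be the group of maps $g\tau=(g_1\tau+g_2)/(g_3\tau+g_4)$ with rational entries and positive determinant. Define

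$$(F|g)(\tau,w)=(\det g)^k\,[(g_3\tau+g_4)(g_4-g_3w)]^{-k}\,F\big(g\tau,-g(-w)\big),\qquad F^\vee(\tau,w)=F(w,\tau),\tag{2}$$

with the principal branch of the power. At $w=-\bar\tau$ these are the substitutions $\tau\to g\tau$ and $\tau\to-\bar\tau$ in $y^kF$. As usual $S\tau=-1/\tau$ and $T\tau=\tau+1$.

We need four standard properties of a heterotic string.

(i) The series (1a) converges absolutely, with $m\ge-1$ and $n\ge-\frac12$, and $Z|\gamma=Z$ for $\gamma\in PSL_2(\mathbf Z)$.

(ii) For $n<0$, the column $\Phi_n$ is $\Pi(\tau)=\prod_{j\ge2}(1-q^j)^{-1}$ times a series with non-negative coefficients.

(iii) For some $A$ and all $t\ge1$, we have $\sum|a_{mn}|\,e^{-2\pi(m+n/t)}=O(t^Ae^{\pi t})$.

(iv) If $D>2$ and the string is not supersymmetric, then $a_{-1,0}>0$.

Property (ii) holds because in the Ramond sector $n$ is the square of a Hermitian supercharge, so every state with $n<0$ is a boson. The states with given $n$ form a unitary representation of the left-moving Virasoro algebra at central charge 24. Its irreducible characters are $q^{-1}\Pi$ and $q^{\Delta-1}\Pi/(1-q)$ with $\Delta>0$.

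Property (iii) is the Cardy bound. The sum is bounded by the unprojected Neveu-Schwarz and Ramond traces at $(i,i/t)$, and $S$ turns these into Neveu-Schwarz traces at $(i,it)$.

For (iv), the states with $(m,n)=(-1,0)$ include the $D-2$ bosons from which the graviton is built [9]. A fermion there would be a spacetime supercharge.

A *lattice string* [8] is given by an odd self-dual lattice $\Lambda$ of signature $(26-D,14-D)$ and a vector $v=(0;v_R)$, with $v_R^2=1$ and $r^2+2r\cdot v\in2\mathbf Z$ for all $r\in\Lambda$. Its partition function is

$$Z=\eta(\tau)^{-24}\eta(w)^{-12}\sum_{r\in\Lambda}(-1)^{r^2}e^{\pi i[\tau r_L^2+w(r_R+v_R)^2]}.\tag{3}$$

Every such pair $(\Lambda,v)$ satisfies (i) and (iii). Ref. [8] does not impose worldsheet supersymmetry, so Sec. 4 will also treat the pairs which lack it.

Our modular forms are holomorphic on $\mathbf H$ and may have poles at the cusps. They may belong to any subgroup of finite index, with any multiplier of finite order. We say that $Z$ is of *theta type* if it is a finite sum of terms

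$$f_1(\tau)f_2(w)\sum_{r\in\Lambda+\xi}e^{\pi i(\tau r_L^2+wr_R^2)}.\tag{4}$$

Here $\Lambda$ is an integral lattice embedded in any way in $\mathbf R^{p,p'}$, and $\xi\in\mathbf Q\otimes\Lambda$. The modular forms $f_1,f_2$ have weights $k-p/2$ and $k-p'/2$, and $f_1=O(q^{-1})$ at $i\infty$. Lattice strings and toroidal orbifolds are of theta type at all values of their moduli. So are strings with rational internal theories [14], for which $p=p'=0$.

We now define selection rules. Put $\|\tau\|=(1+|\tau|^2)/y$, and let $h(\tau)$ be the maximum of ${\rm Im}\,\gamma\tau$ over $\gamma\in PSL_2(\mathbf Z)$. Call a holomorphic function $F$ on $\mathbf H\times\mathbf H$ *tempered* if it is invariant under some finite-index subgroup $\Gamma\subset PSL_2(\mathbf Z)$, and if for some $C$, $A$ and $K\ge1$

$$|F(\tau,w)|\le C\,\|\tau\|^A\|w\|^A\,e^{2\pi K[h(\tau)+h(w)]}.\tag{5}$$

The operations (2) preserve this class. It contains every function (4), even without the condition on the pole of $f_1$ (see the Appendix).

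Let $\langle F\rangle$ be the average of $y^kF(\tau,-\bar\tau)$ over $\Gamma\backslash\mathbf H$. When it converges at each cusp, it depends neither on $\Gamma$ nor on how the cusps are cut off. A change of variable then gives $\langle F|g\rangle=\langle F^\vee\rangle=\langle F\rangle$.

Accordingly, let $\mathcal N$ be the span of all the functions

$$F-F|g,\qquad F-F^\vee\qquad(F\text{ tempered},\ g\in G),\tag{6}$$

and write $F\sim F'$ if $F-F'\in\mathcal N$. **A string obeys a selection rule if $Z\in\mathcal N$.** We do not ask that the individual averages converge, which can only strengthen a no-go theorem.

In Moore's mechanism $Z$ is the sum of the modular images of a $\Gamma_0(N)$-invariant $F$ with $F|g=-F$. Then $Z$ is equivalent to a multiple of $F$, and $F\sim0$. The same reasoning applies with any other subgroup, any $g$, and any eigenvalue different from 1. Changing the subgroup and the operator is the kind of generalization proposed in Ref. [7]. Taking $g$ rational loses nothing, since a map which conjugates one finite-index subgroup to another permutes the cusps.

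The space $\mathcal N$ also contains every tempered antisymmetric function. It contains the differences which express the adjointness of Hecke operators, and hence the orthogonality relations that follow from them.

## 3. Dienes' class of partition functions

In this section and the next, $D=4$ and $k=-1$. Write $X=\theta_2^2$, $Y=\theta_3^2$, $W=\theta_4^2$, with a tilde when the argument is $w$. Dienes' class consists of the functions

$$Z=c\,Z_Q+I,\qquad c\ne0,\qquad I_{mn}=-I_{nm},\tag{7a}$$

where $I_{mn}$ are the coefficients of $I$. Here $Z_Q=Z_2+Z_3+Z_4$, with $Z_j=\eta(\tau)^{-24}\eta(w)^{-12}Q_j$ and

$$\begin{aligned}Q_4&=W\tilde W\{-X^2Y^2W^2(X^2\tilde Y^2-Y^2\tilde X^2)^2+W^6\tilde X^2\tilde Y^2(4W^4+13X^2Y^2)\},\\ Q_3&=Y\tilde Y\{-X^2Y^2W^2(X^2\tilde W^2-W^2\tilde X^2)^2+Y^6\tilde X^2\tilde W^2(4Y^4-13X^2W^2)\}.\end{aligned}\tag{7b}$$

The polynomial $Q_2$ is $Q_4$ with $X$ and $W$ exchanged.

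On functions homogeneous of degree $-1$ in each of the two triples, eq. (A.2) shows that modular transformations act by the substitutions

$$T:(X,Y,W)\to(iX,W,Y),\quad S:(X,Y,W)\to(W,Y,X),\quad STS:(X,Y,W)\to(Y,X,iW).\tag{8}$$

The conjugate substitutions act on the tilded triple. Hence $Z_2=Z_4|S$ and $Z_3=Z_4|T$, and $Z_Q$ is modular invariant. In particular $Z_Q\sim3Z_4$.

Write $f\otimes f'$ for $f(\tau)f'(w)$, and put

$$e_0=\frac1W,\quad e_2=\frac W{X^2},\quad e_3=\frac W{Y^2},\quad p_2=\frac{4W^3}{X^4}+3e_2,\quad p_3=\frac{4W^3}{Y^4}-3e_3 .$$

By eq. (A.1), the first term of $Q_4$ contributes to $Z_4/4096$ the amount
$$2e_0\otimes e_0-(e_0-e_3)\otimes(e_0+e_2)-(e_0+e_2)\otimes(e_0-e_3).$$
The second contributes $[4W^7/(X^4Y^4)+13W^3/(X^2Y^2)]\otimes e_0$. The Jacobi identity gives
$$\frac{W^3}{X^2Y^2}=e_2-e_3,\qquad\frac{W^7}{X^4Y^4}=\frac{W^3}{X^4}+\frac{W^3}{Y^4}-2(e_2-e_3).$$
Adding the two contributions,

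$$\frac{Z_4}{4096}=e_2\otimes e_3+e_3\otimes e_2+(e_2-e_3)\otimes e_0-e_0\otimes(e_2-e_3)+(p_2+p_3)\otimes e_0 .\tag{9}$$

The third and fourth terms together are antisymmetric, and $STS$ takes $p_2\otimes e_0$ to $p_3\otimes e_0$. Therefore

$$Z_4\sim8192\,(e_2\otimes e_3+p_2\otimes e_0).\tag{10}$$

One transformation outside the modular group will now finish the job. Let primes denote the argument $2\tau$. Landen's identities (A.3) give
$$p_2=\frac{Y'^3-X'^3}{4X'^2Y'^2},\qquad e_0=\frac{X'+Y'}{W'^2}.$$
If $g\tau=2\tau$, then $F|g=\frac12F(2\tau,2w)$. It follows that

$$p_2\otimes e_0\sim\frac12\Big(\frac Y{X^2}-\frac X{Y^2}\Big)\otimes\frac{X+Y}{W^2}\sim\frac12\Big(\frac Y{X^2}\otimes\frac Y{W^2}-\frac X{Y^2}\otimes\frac X{W^2}\Big).\tag{11}$$

The second step drops the two terms which are odd under $T^2$, that is, under $X\to-X$. By eq. (8),
$$\frac Y{X^2}\otimes\frac Y{W^2}=-(e_2\otimes e_3)|T,\qquad\frac X{Y^2}\otimes\frac X{W^2}=\big((e_2\otimes e_3)|S\big)^\vee .$$
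So $p_2\otimes e_0\sim-e_2\otimes e_3$, and the right side of eq. (10) is equivalent to zero.

It remains to check convergence. No two of $X,Y,W$ vanish at the same cusp. Hence in every product in eqs. (9)–(11), at most one factor has a pole at any given cusp. The $x$-integral of the product is then bounded near that cusp, and its average converges. Each equivalence we have used is thus an equality of averages. Since an antisymmetric $I$ is odd under $x\to-x$, we have our first result.

**Theorem A:** $Z_Q$ lies in $\mathcal N$, and every modular-invariant function in the class (7) has zero integral (1b).

## 4. The case of Dienes' class

The difficulty in excluding eq. (7) is that $I$ is unknown, and for a general internal theory it need not be tempered. We avoid it by going to a curve on which $I$ vanishes.

Suppose that $Z$ satisfies (i), (iii) and eq. (7a). The function $Z_Q$ also satisfies (i) and (iii), so $I$ does too. Invariance under $S$ gives $I(it,i/t)=I(i/t,it)$, while antisymmetry gives the opposite sign. Thus

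$$I(it,i/t)=0\qquad\text{for all }t>0.\tag{12}$$

The exponents of $Z_Q$ lie in $\frac14\mathbf Z$. From eqs. (8) and (9), its two columns with $n<0$ and its vacuum row are
$$\Phi^Q_{-1/2}=-\frac{256X^2(Y+W)}{Y^2W^2},\qquad\Phi^Q_{-1/4}=4096\Big(\frac{X^7}{Y^4W^4}+\frac{3X^3}{Y^2W^2}\Big),\qquad\Psi^Q=\frac{64}{\tilde Y}+\frac{64}{\tilde W}.$$
At $\tau=i/t$ with $t\to\infty$, both $X$ and $Y$ are asymptotic to $t$, and $W$ to $4te^{-\pi t/2}$. Hence

$$\Phi^Q_{-1/2}(i/t)=-\frac{16}te^{\pi t}(1+o(1)),\qquad\Phi^Q_{-1/4}(i/t)=\frac{16}te^{2\pi t}(1+o(1)).\tag{13}$$

By antisymmetry, the coefficient of $q^m$ in $I$ is the function $(c\Phi^Q_m-\Phi_m)(w)$. Fix $0<\delta<\frac14$. By (iii), the terms with $m\ge-\frac12+\delta$ contribute $O(t^Ae^{2\pi(1-\delta)t})$ to eq. (12). The remaining terms therefore give

$$\sum_{n<-1/2+\delta}e^{-2\pi nt}\,\Phi_n(i/t)=-\frac{16c}te^{2\pi t}(1+o(1)).\tag{14a}$$

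Also by (iii), the single coefficient with $m=-\frac14$ is $O(t^Ae^{\pi t})$ at $w=i/t$. So

$$\Phi_{-1/4}(i/t)=\frac{16c}te^{2\pi t}(1+o(1)).\tag{14b}$$

These two formulas lead to our second result.

**Theorem B:** No heterotic string has a partition function in the class (7). Neither does any pair $(\Lambda,v)$, with or without worldsheet supersymmetry.

*Proof.* For a heterotic string, (ii) makes the left sides of both (14a) and (14b) non-negative. The right sides have opposite signs, which is a contradiction.

Now consider an arbitrary pair $(\Lambda,v)$. Since $I$ has no terms with $m<-\frac12$, the vacuum row of eq. (3) is $c\Psi^Q$. That is,
$$\sum_{(0;r_R)\in\Lambda}(-1)^{r_R^2}e^{\pi iw(r_R+v_R)^2}=4c\tilde X^2\tilde Y\tilde W(\tilde Y+\tilde W)=128c\,(\tilde q^{1/2}-14\tilde q^{5/2}+\cdots).$$
Both signs occur on the right. So, as noted in Ref. [8], $\Lambda$ contains a vector $u=(0;u_R)$ of odd norm.

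Then $u\cdot v\in\frac12+\mathbf Z$, and hence $|(r_R+v_R)\cdot u_R|\ge\frac12$ for every $r\in\Lambda$. It follows that $n\ge-\frac12+1/(8u_R^2)$ throughout eq. (3). For small $\delta$ the sum in (14a) is empty, contradicting $c\ne0$. QED

## 5. The general case

We return to arbitrary $D$. Our plan is to construct a linear functional which kills $\mathcal N$, and then to show that it is positive on a string.

For tempered $F$, put $F^\sharp(t,s)=t^{-k}F(i/t,is)$. For ${\rm Re}\,t,{\rm Re}\,s\ge1$, eq. (5) bounds this by a polynomial times $e^{2\pi K({\rm Re}\,t+{\rm Re}\,s)}$. It is therefore the Laplace transform of a unique distribution $b_F$ (see the Appendix):

$$F^\sharp(t,s)=b_F\big[e^{2\pi(\mu t+\nu s)}\big],\qquad{\rm supp}\,b_F\subset\{\mu\le K,\ \nu\le K\}.\tag{15}$$

When $F$ is a product of modular forms, $b_F$ simply lists the coefficients of the expansion at $\tau=0$, $w=i\infty$.

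Fix $\epsilon>0$ and a smooth function $\varphi(z)$ which vanishes for $z\le\epsilon$. Define
$$P(F)=b_F\big[\varphi(\mu\nu)\,1_{\nu>0}\big].$$
The function in brackets is smooth, and its support meets that of $b_F$ in a compact set.

From eq. (2) we find

$$(F|g)^\sharp(t,s)=F^\sharp(t/\lambda,\lambda s)\ \text{ if }g\tau=\lambda\tau,\qquad(F^\vee)^\sharp(t,s)=(F|S)^\sharp(s,t).\tag{16}$$

Rescaling $\mu$ and $\nu$ inversely, or exchanging them, leaves $\mu\nu$ fixed. Hence $P$ is invariant under $\tau\to\lambda\tau$, and $P(F^\vee)=P(F|S)$.

Let $\alpha\ne\beta$ be two cusps, and choose $\sigma\in G$ with $\sigma0=\alpha$ and $\sigma\infty=\beta$. This fixes $\sigma$ up to a rescaling of $\tau$, so $P(F;\alpha,\beta)=P(F|\sigma)$ is well defined. It satisfies

$$P(F|g;\alpha,\beta)=P(F;g\alpha,g\beta),\qquad P(F^\vee;\alpha,\beta)=P(F;-\beta,-\alpha).\tag{17}$$

The second relation uses $F^\vee|\sigma=(F|\sigma')^\vee$, where $\sigma'\tau=-\sigma(-\tau)$.

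If $F$ is invariant under $\Gamma$, we set

$$\mathcal O(F)=\frac1{[PSL_2(\mathbf Z):\Gamma]}\sum_{(\alpha,\beta)\ {\rm mod}\ \Gamma}P(F;\alpha,\beta).\tag{18}$$

This sum is finite. The orbits are represented by $(\gamma\alpha,\gamma\infty)$, with $\gamma\in\Gamma\backslash PSL_2(\mathbf Z)$ and $\alpha\in\mathbf Q/\mathbf Z$. The corresponding term is $P$ of the function $(F|\gamma)(\tau+\alpha,w-\alpha)$. If $\alpha$ has denominator $\ell$, then $h(\alpha+i/t)={\rm Re}\,t/\ell^2$ for ${\rm Re}\,t\ge\ell^2$. The distribution of that function is thus supported in $\mu\le K/\ell^2$, $\nu\le K$, and the term vanishes once $\ell^2>K^2/\epsilon$.

The modular group acts freely on ordered pairs of distinct cusps. So $\mathcal O(F)$ does not depend on the choice of $\Gamma$, and $\mathcal O$ is linear.

Given $g\in G$, choose $\Gamma$ so small that $g^{-1}\Gamma g\subset PSL_2(\mathbf Z)$. The two groups have equal covolume, hence equal index. By eq. (17), $g$ matches the terms of $\mathcal O(F|g)$ with those of $\mathcal O(F)$. The reflection $(\alpha,\beta)\to(-\beta,-\alpha)$ does the same for $\mathcal O(F^\vee)$. We conclude that, for every $\varphi$,

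$$\mathcal O(F)=0\qquad\text{for all }F\in\mathcal N.\tag{19}$$

We can now prove our main results.

**Theorem C:** If a heterotic string in $D\ge2$ dimensions obeys a selection rule, then $a_{mn}=0$ for all $n<0$.

*Proof.* Let $Z$ be tempered, and suppose $\Phi_{n_1}\ne0$ for some $n_1<0$. We shall find a $\varphi$ with $\mathcal O(Z)>0$, which by eq. (19) shows that $Z\notin\mathcal N$.

Take any $\epsilon<|n_1|/48$, and a smooth step $\rho(z)$ rising from 0 at $z=\epsilon$ to 1 at $z=2\epsilon$. Let $\varphi(z)=\rho(z)e^{2\pi Lz}$, with $L$ large. Choose a smooth $\chi(\nu)\ge0$, supported in some $[\nu_0,\nu_1]\subset(0,\infty)$ and equal to 1 near $[\epsilon/K,K]$. In particular $\chi(|n_1|)=1$.

Let $b_\alpha$ be the distribution of $Z(\tau+\alpha,w-\alpha)$. On its support, $\mu\nu\ge\epsilon$ and $\nu>0$ force $\epsilon/K\le\nu\le K$. Hence

$$\mathcal O(Z)=\sum_\alpha b_\alpha\big[\chi(\nu)\rho(\mu\nu)e^{2\pi L\mu\nu}\big],\tag{20}$$

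where $\alpha$ runs over a finite subset of $\mathbf Q/\mathbf Z$ which contains 0 and does not depend on $L$.

We first remove $\rho$. This changes the test function only where $\mu\nu\le2\epsilon$ and $\nu_0\le\nu\le\nu_1$. In that region its derivatives of order up to $2M$ are bounded by $C L^{2M}(1+|\mu|)^{2M}e^{2\pi L\mu\nu}$. The exponential is at most $e^{4\pi\epsilon L}$ for $\mu\ge0$, and at most $e^{2\pi L\nu_0\mu}$ for $\mu<0$. Eq. (A.6) then gives

$$\mathcal O(Z)=\sum_\alpha E_\alpha+O(L^{2M}e^{4\pi\epsilon L}),\qquad E_\alpha=b_\alpha\big[\chi(\nu)e^{2\pi L\mu\nu}\big].\tag{21}$$

Next we compute $E_\alpha$. The Laplace transform of $b_\alpha$ is
$$\sum_nc_n(t)e^{-2\pi ns},\qquad c_n(t)=t^{-k}e^{-2\pi in\alpha}\,\Phi_n(\alpha+i/t).$$
By uniqueness of the transform in $s$, for ${\rm Re}\,t>1$ and any test function $\psi$ of compact support,
$$b_\alpha[\psi(\nu)e^{2\pi\mu t}]=\sum_n\psi(-n)\,c_n(t).$$
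Apply this to $\psi(\nu)=\chi(\nu)/(t-L\nu)$, and integrate $t$ around a contour in ${\rm Re}\,t>1$ which encloses $[L\nu_0,L\nu_1]$. The series converges uniformly there, and Cauchy's formula yields

$$E_\alpha=\sum_{n<0}\chi(|n|)\,e^{-2\pi in\alpha}\,(L|n|)^{-k}\,\Phi_n\Big(\alpha+\frac i{L|n|}\Big).\tag{22}$$

Only columns with $n<0$ appear, so property (ii) applies. Every term of $E_0$ is non-negative. Keeping only $n=n_1$ and using eq. (A.4),
$$E_0\ge CL^{-3/2}e^{\pi L|n_1|/12},\qquad C>0 .$$
By the choice of $\epsilon$, this dominates the error in eq. (21).

For $\alpha\notin\mathbf Z$ and large $t$, (ii) and eq. (A.4) give
$$|\Phi_n(\alpha+i/t)|\le\frac{|\Pi(\alpha+i/t)|}{\Pi(i/t)}\,\Phi_n(i/t)\le C_\alpha\,t\,e^{-\pi t/16}\,\Phi_n(i/t),$$
with $C_\alpha$ independent of $n$. Comparing term by term, $E_\alpha=O(Le^{-\pi\nu_0L/16}E_0)$. Thus $\mathcal O(Z)=E_0(1+o(1))$, which is positive for large $L$. QED

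**Theorem D:** For $D>2$, no non-supersymmetric heterotic string of theta type obeys a selection rule.

*Proof.* Suppose one does. By Theorem C it has no terms with $n<0$. We show that its vacuum row $\Psi$ then vanishes, contrary to (iv).

Fix $\gamma\in PSL_2(\mathbf Z)$, and consider $qZ(\tau,\gamma w)$ for ${\rm Im}\,\tau\ge1$ and ${\rm Im}\,w\ge1$. For fixed $\tau$, modular invariance makes this a constant times $(\gamma_3w+\gamma_4)^kZ(\tau_1,w)$, for some $\tau_1\in\mathbf H$. It is therefore bounded in $w$.

On the line ${\rm Im}\,w=1$ we can bound each term (4) uniformly in $\tau$. The factor $qf_1$ is bounded, and $f_2(\gamma w)$ grows at most polynomially because $h(\gamma w)=1$. The theta series is at most its value at $(i,\,i\,{\rm Im}\,\gamma w)$, which also grows polynomially. Hence on this line
$$|qZ(\tau,\gamma w)|\le C|w|^A,$$
with $C$ and $A$ independent of $\tau$. The Phragmén-Lindelöf principle extends this bound to ${\rm Im}\,w\ge1$. Letting $\tau\to i\infty$, we see that $\Psi$ grows at most polynomially at every cusp.

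On the other hand, the same limit in eq. (4) selects the vectors with $r_L=0$. If there are any, they form a rational coset of a definite lattice of rank at most $p'$. So $\Psi=\sum_\kappa\Psi_\kappa$ is a finite sum of modular forms of distinct weights $\kappa\le k<0$.

A nonzero form of negative weight has a pole at some cusp $\gamma\infty$, and we may choose $\gamma_3\ne0$. In $\Psi(\gamma w)$ the expansions of the various $\Psi_\kappa$ are multiplied by different powers $(\gamma_3w+\gamma_4)^\kappa$. Their poles therefore cannot cancel, and $\Psi(\gamma w)$ would grow exponentially. Hence $\Psi=0$. QED

If a selection rule is built from products of modular forms, as in Refs. [5,7], then $Z$ is itself a finite sum of such products. Taking the right-moving factors linearly independent, (i) shows that $Z$ is of theta type. Such rules are therefore excluded for every non-supersymmetric heterotic string with $D>2$, with no assumption on the internal theory.

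For rules of that form we can also settle $D=2$, where $k=0$. By Theorem C, $Z$ is a modular function of $w$ which is bounded at all cusps, and so is independent of $w$. Thus $Z=aJ(\tau)+b$, with $J=j-744$.

Now let $f=(\eta(\tau)/\eta(2\tau))^{24}$. The function $F=f-2^{12}/f$ is odd under $\tau\to-1/(2\tau)$, and the sum of its modular images is
$$F(\tau)-F(\tau/2)-F((\tau+1)/2)=J+24 .$$
So $\langle J+24\rangle=0$, whereas $\langle1\rangle=1$. Hence $\Lambda_{cos}=0$ forces $Z$ to be a multiple of $J+24$, which has Moore's original symmetry.

The proof of Theorem C can be turned into a test. Let $Z_0$ be a modular-invariant finite sum of products of modular forms of weight $k<0$. Expand
$$t^{-k}Z_0(\alpha+i/t,\,is-\alpha)=\sum_{\mu,\nu}b^\alpha_{\mu\nu}\,e^{2\pi(\mu t+\nu s)},$$
and for $z>0$ define the finite sum
$$\mathcal O_z=\sum_{\alpha\in\mathbf Q/\mathbf Z}\ \ \sum_{\mu,\nu>0,\ \mu\nu=z}b^\alpha_{\mu\nu}.$$

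**Corollary:** If $Z_0+N$ is the partition function of a non-supersymmetric heterotic string of theta type for some $N\in\mathcal N$, then:

(a) the numbers $\mathcal O_z$ are not all zero; and

(b) the nonzero $\mathcal O_z$ with the largest $z$ is positive.

Indeed, the string has a nonzero column with $n<0$, by the proof of Theorem D. So $\mathcal O(Z_0)=\sum_z\mathcal O_z\,\rho(z)e^{2\pi Lz}$ is positive for all small $\epsilon$ and large $L$.

By Theorem A, Dienes' function fails condition (a). For example, eq. (13) gives $\mathcal O_{1/4}=-16+16=0$.

## 6. Summary and Conclusions

We have asked whether the one-loop cosmological constant of a heterotic string can vanish because of a symmetry of its integrand.

In Sec. 3 we found that Dienes' functions do vanish for such a reason, through a single Landen transformation. The string models in Ref. [9] whose partition functions differ by these functions therefore have exactly equal cosmological constants. In Sec. 4 we showed that the functions themselves belong to no string. This removes both the half-norm assumption and the restriction to lattices from Ref. [8].

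In Sec. 5 we excluded all selection rules for non-supersymmetric strings of theta type in $D>2$. Every such string has off-shell right-moving tachyons. They are all bosons, and they make a positive contribution to a quantity which no selection rule can change.

These results have limits. For an internal theory which is not of theta type, a general tempered selection rule is excluded only when the string has a state with $n<0$. Property (ii) fails for type II strings, so the examples of Refs. [2,3] are unaffected. Finally, we have not shown that $\Lambda_{cos}\ne0$. It varies continuously with the moduli in tachyon-free regions and may well pass through zero, but for a lattice string in $D>2$ such a zero cannot be enforced by a selection rule.

## Appendix

The Jacobi functions are $\theta_2=\sum q^{(j+1/2)^2/2}$, $\theta_3=\sum q^{j^2/2}$ and $\theta_4=\sum(-1)^jq^{j^2/2}$, summed over $j\in\mathbf Z$. Their squares satisfy the following classical identities [15], in which primes denote the argument $2\tau$:

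$$Y^2=X^2+W^2,\qquad16\eta^{12}=X^2Y^2W^2,\tag{A.1}$$

$$(X,Y,W)(\tau+1)=(iX,W,Y),\qquad(X,Y,W)(-1/\tau)=-i\tau\,(W,Y,X),\tag{A.2}$$

$$X^2=4X'Y',\qquad Y=Y'+X',\qquad W=Y'-X'.\tag{A.3}$$

At $i\infty$ only $X$ vanishes. By eq. (A.2), exactly one of the three vanishes at each cusp.

If $g$ is an integer matrix of determinant $N>0$, then
$$h(g\tau)\le Nh(\tau),\qquad\|g\tau\|\le C_g\|\tau\|,\qquad|g_3\tau+g_4|^2=N\,{\rm Im}\,\tau/{\rm Im}\,g\tau .$$
Also $\|\tau\|^{-1}\le y\le\|\tau\|$. These relations show that eq. (2) preserves the bound (5).

For a modular form $f$ of weight $\kappa$, the sum of $y^{\kappa/2}|f|$ over its finitely many modular images is invariant, and is $O(e^{2\pi Kh})$ for some $K$. A lattice theta series, with its terms replaced by their absolute values, is bounded by a polynomial in $1/{\rm Im}\,\tau$ and $1/{\rm Im}\,w$. So the functions (4) satisfy eq. (5). The same bound on theta series, together with $\eta(i/t)^{-12}=O(e^{\pi t})$, gives (iii) for eq. (3) and for $Z_Q$.

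If $\alpha$ has denominator $\ell$, a modular transformation takes $\alpha+i/t$ to a point with imaginary part ${\rm Re}\,t/\ell^2$. Since $h(\tau)={\rm Im}\,\tau$ for ${\rm Im}\,\tau\ge1$, this gives the value of $h$ used after eq. (18). Since $\Pi=(1-q)q^{1/24}/\eta$, it also gives, for real $t\to\infty$,

$$\Pi(i/t)=2\pi t^{-3/2}e^{\pi t/12}(1+o(1)),\qquad\Pi(\alpha+i/t)=O\big(t^{-1/2}e^{\pi t/(12\ell^2)}\big).\tag{A.4}$$

Finally, let $f(t,s)$ be holomorphic for ${\rm Re}\,t,{\rm Re}\,s\ge1$, and bounded there by $C|ts|^Ae^{2\pi K({\rm Re}\,t+{\rm Re}\,s)}$. For an integer $M\ge A+2$ put

$$B(\mu,\nu)=\iint(4\pi^2ts)^{-M}f(t,s)\,e^{-2\pi(\mu t+\nu s)}\,d\,{\rm Im}\,t\;d\,{\rm Im}\,s .\tag{A.5}$$

By Cauchy's theorem $B$ does not depend on ${\rm Re}\,t$ or ${\rm Re}\,s$. Sending either to infinity shows that $B=0$ if $\mu>K$ or $\nu>K$. If for large ${\rm Re}\,t$ the bound on $f$ holds with $K\,{\rm Re}\,t$ replaced by $K'\,{\rm Re}\,t$, then likewise $B=0$ for $\mu>K'$. The distribution of eq. (15) is

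$$b[\psi]=\iint B\,(\partial_\mu\partial_\nu)^M\psi\;d\mu\,d\nu,\qquad|B|\le Ce^{-2\pi(\mu+\nu)},\tag{A.6}$$

where the bound comes from taking both real parts equal to 1. Fourier inversion shows that $b[e^{2\pi(\mu t+\nu s)}]=f(t,s)$ for ${\rm Re}\,t,{\rm Re}\,s>1$, and that $f$ determines $b$.
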